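\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Grsm}{\mathsf{Gr}_{\mathrm{sm}}}
\newcommand{\Grom}{\mathsf{Gr}_{0}^{-}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\Sat}{\mathrm{Satake}}
\newcommand{\Spr}{\mathrm{Springer}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gv}{{\check G}}
\newcommand{\Tv}{{\check T}}
\newcommand{\Lv}{{\check L}}
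\newcommand{\lambdav}{{\check\lambda}}
\newcommand{\muv}{{\check\mu}}
\newcommand{\alphav}{{\check\alpha}}
\newcommand{\betav}{{\check\beta}}
\newcommand{\gammav}{{\check\gamma}}
\newcommand{\thetav}{{\check\theta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Small representations without cases]{A case-free proof of the Achar--Henderson\\ theorems on small representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Henderson showed that an open part of the small locus in the affine Grassmannian maps finitely to the nilpotent cone, that the fibres are the orbits of an involution, and that, outside type $G_2$, this map turns Satake sheaves into the Springer sheaves of sign-twisted zero weight spaces. We give a short uniform proof of all three assertions. It uses no list of small coweights or of nilpotent orbits, no tables, and no machine computation.
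\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Fix a simply-connected simple complex algebraic group $G$, with Lie algebra $\fg$, nilpotent cone $\cN$, Weyl group $W$, and affine Grassmannian $\Gr=G(\cK)/G(\cO)$, where $\cK=\C((t))$ and $\cO=\C[[t]]$. Write $\Gv$ for the dual group and $\Tv$ for its maximal torus. A representation $V$ of $\Gv$ is \emph{small} when none of its weights is the double of a root. Achar and Henderson~\cite{ah} found a geometric description of the $W$-module $V^\Tv$ for such $V$. The purpose of this paper is to give a simpler proof of their results.

Put $z=t^{-1}$. The open cell $\Grom\subset\Gr$ is identified with the group of polynomial maps $g:\C\to G$, $z\mapsto g(z)$, satisfying $g(0)=1$. Let $\Grsm$ be the union of the supports of the Satake sheaves of small representations, let $\cM=\Grsm\cap\Grom$, and let $j:\cM\hookrightarrow\Grsm$ be the inclusion. Define $\pi:\cM\to\fg$ and a $G$-equivariant involution $\iota$ of $\cM$ by
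\[
\pi(g)=\tfrac{dg}{dz}(0),\qquad \iota(g)(z)=g(-z)^{-1}.
\]
The next three statements are \cite[Theorems 1.1--1.3]{ah}.

\begin{thm}\label{thm:mn}
The $G$-equivariant map $\pi$ is finite, its image is a closed subvariety $\cN_\sm$ of $\cN$, and it induces a bijection $\cM/\la\iota\ra\to\cN_\sm$.
\end{thm}

\begin{thm}\label{thm:small}
The irreducible representation of $\Gv$ with highest weight $\lambdav$ is small exactly when $\Gr_\lambdav\cap\Grom$ consists of finitely many $G$-orbits.
\end{thm}

Set $\Psi=\pi_*j^*$ and $\Phi(V)=V^\Tv\otimes\epsilon$, with $\epsilon$ the sign character of $W$.

\begin{thm}\label{thm:sss}
Outside type $G_2$, the following square commutes up to isomorphism:
\[
\xymatrix@C=40pt{
\Rep(\Gv)_{\sm} \ar[r]^-{\Sat} \ar[d]_{\Phi}
 & \Perv_{G(\cO)}(\Grsm) \ar[d]^{\Psi} \\
\Rep(W) \ar[r]_-{\Spr} & \Perv_G(\cN).}
\]
In every type, it commutes after discarding from $\Psi$ the simple summands that do not occur in the Springer correspondence.
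\end{thm}

The last sentence is \cite[Remark 3.5]{ah}. In~\cite{ah}, all three theorems are proved type by type, using matrix calculations in the classical types, computer calculations in type $E$, and Reeder's determination of the zero weight spaces~\cite{reeder1,reeder3}. Achar, Henderson and Riche~\cite{ahr} later proved the last sentence of Theorem~\ref{thm:sss} uniformly, by a long $2$-categorical argument. As they point out, they take Theorem~\ref{thm:mn} as input, and they do not show that nothing is discarded outside type $G_2$. For these two facts we know of no earlier proof other than that of~\cite{ah}.

The proof below assumes nothing from \cite{ah} or~\cite{ahr}. It has four steps.
\begin{enumerate}
\item Borel's fixed point theorem shows that $\pi^{-1}(0)$ is a point. Finiteness and nilpotency follow at once.
\item The existence of dense $G$-orbits forces a quadratic identity among the Taylor coefficients of $\Ad(g)$. Unique factorization in the symmetric algebra of $\fg$ then shows that $\pi(g)$ determines $g$ up to $\iota$.
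\item The two $W$-modules to be compared are the same subspace of one equivariant stalk, on which $W$ acts through the normalizer of a maximal torus of $G$.
\item A Levi subgroup of type $A_2$ shows that nothing is discarded. Type $G_2$ is the exception because its long roots form an $A_2$ that is not a Levi subsystem.
\end{enumerate}

Steps (1), (2) and (4) appear to be new. The ingredients of step (3) are known in other forms, although we prove what we need. Reduction to semisimple rank one is the strategy of~\cite{ahr}, and it was applied to equivariant costalks by Braverman--Finkelberg~\cite{bf} and Ginzburg--Riche~\cite{gr}. Proposition~\ref{prop:stalk}(1) is an easy relative of their results, and of a conjecture of Muthiah~\cite{muthiah} proved in \cite[Theorem 1.5]{bkk}. Proposition~\ref{prop:stalk}(2) is a variant of the Joseph--Hotta construction of Springer representations~\cite{joseph,hotta}, which Muthiah related to zero weight spaces in type $A$. We do not recover the explicit orbit-by-orbit description of $\pi$ in~\cite{ah}, nor the extension to other coefficient rings in~\cite{ahr}.

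Section~\ref{sect:not} sets up notation and states the general results that we quote. In Section~\ref{sect:reduce}, the four steps are formulated as propositions, and the theorems are derived from them. The first two propositions are proved in Section~\ref{sect:fibres} and the other two in Section~\ref{sect:stalks}. Section~\ref{sect:conseq} records a criterion for $V^\Tv$ to be irreducible.

\section{Notation and preliminaries}
\label{sect:not}

Choose a Borel subgroup $B=TU$ of $G$, with Lie algebra $\fb=\ft\oplus\fn$, and put $N=\dim\fn$. Let $\theta$ be the highest root, $\rho$ the half-sum of the positive roots, $w_0$ the longest element of $W$, and $(\cdot,\cdot)$ the Killing form. A root $\alpha$ has a coroot $\alphav$, a root vector $e_\alpha$, and a homomorphism $\varphi_\alpha:SL_2\to G$. For a dominant coweight $\lambdav$, let $V_\lambdav$ be the irreducible representation of $\Gv$ with that highest weight, and call $\lambdav$ small if $V_\lambdav$ is. Since $\thetav$ is the least dominant coroot, $\lambdav$ is small if and only if $\lambdav\not\geq2\thetav$. Only finitely many $\lambdav$ are small.

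For a closed subgroup $H\subset G$, put
\[
\fG_H=\{g\in H(\C[z])\mid g(0)=1\},\qquad \fG=\fG_G.
\]
A morphism $\C\to T$ is constant, so $\fG_T=\{1\}$ and $\fG_B=\fG_U$. If $\bo\in\Gr$ is the base point, $g\mapsto g\cdot\bo$ identifies $\fG$ with $\Grom$, and $\fG_U$ with the semi-infinite orbit $U(\cK)\cdot\bo$. The group $G\times\C^\times$ acts on $\fG$, by conjugation and by rescaling $z$.

For any dominant $\lambdav$, put $\Gr_\lambdav=G(\cO)t^\lambdav\cdot\bo$ and $\cM_\lambdav=\Gr_\lambdav\cap\fG$. The closure of $\cM_\lambdav$ in $\fG$ is $\overline{\cM_\lambdav}=\bigcup_{\muv\leq\lambdav}\cM_\muv$. It is an irreducible affine variety, which $\C^\times$ contracts to the point $1$. The variety $\cM$ is the union of the $\cM_\lambdav$ with $\lambdav$ small. By the theory of elementary divisors, for $g\in SL_2(\C[z])$ we have
\begin{equation}\label{eqn:sl2}
g\in SL_2(\cO)\left[\begin{smallmatrix}t^d&\\&t^{-d}\end{smallmatrix}\right]SL_2(\cO),
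\quad\text{where $d$ is the largest degree of an entry of $g$.}
\end{equation}

Regarding $g\in\fG$ as an element of $G(\C[[z]])$, we can write uniquely
\[
g=\exp(x_1z+x_2z^2+\cdots),\qquad x_k=x_k(g)\in\fg.
\]
Each $x_k:\fG\to\fg$ is a $G$-equivariant morphism of degree $k$ for $\C^\times$, and $\pi=x_1|_\cM$. The formula for $\iota$ defines an antiautomorphism of $G(\cK)$ that preserves $G(\cO)$ and sends $t^\lambdav$ into $Tt^{-\lambdav}$. Hence, as observed in \cite[Section 2]{ah}, $\iota$ permutes the strata. We have
\begin{equation}\label{eqn:iota}
\iota(\cM_\lambdav)=\cM_{-w_0\lambdav},\qquad x_k(\iota(g))=(-1)^{k+1}x_k(g).
\end{equation}

Sheaves have coefficients in $\C$. Let $\cF$ be a $T$-equivariant complex on a variety $Y$ such that $H^i_c(Y,\cF)=0$ for $i\neq0$. Then $H^\bullet_{T,c}(Y,\cF)=\C[\ft]\otimes H^0_c(Y,\cF)$ is free over $H_T^\bullet(\mathrm{pt})=\C[\ft]$. The localization theorem \cite[Section 6]{gkm} says that restriction to $Y^T$ has torsion kernel, so we obtain an injection
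\begin{equation}\label{eqn:loc}
H^0_c(Y,\cF)=H^0_{T,c}(Y,\cF)\hookrightarrow H^0_{T,c}(Y^T,\cF).
\end{equation}
If $\cF$ is any $G$-equivariant complex and $y$ is a $G$-fixed point, then $W=N_G(T)/T$ acts on the equivariant stalk $H^\bullet_T(\cF_y)$, functorially in $\cF$.

Write $\cF_V=\Sat(V)|_\fG$, so that $\cF_{V_\lambdav}=\IC(\overline{\cM_\lambdav})$. We quote three general properties of the Satake equivalence, valid for all connected reductive groups.
\begin{itemize}
\item[(S1)] $H^i_c(\fG_U,\cF_V)$ is $V^\Tv$ for $i=0$, and vanishes otherwise \cite[Theorems 3.5, 3.6 and Section 7]{mv}.
\item[(S2)] Let $P=LU_P\supset B$ be a parabolic subgroup with $L\supset T$, let $\Lv\subset\Gv$ be the dual Levi subgroup, and let $q:\fG_P\to\fG_L$ be the projection. Then $q_!(\cF_V|_{\fG_P})$ is the restriction to $\fG_L$ of the Satake sheaf of the $\Lv$-module $V^{Z(\Lv)}$. The identifications (S1) for $G$ and for $L$ agree under base change. See \cite[Section 5.3]{bd} or \cite[Section 15]{br}.
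\item[(S3)] The stalk of $\Sat(V)$ along $\Gr_\muv$ has total dimension equal to the multiplicity of the weight $\muv$ in $V$~\cite{lusztig:scf}.
\end{itemize}
Property (S2) is usually stated for $\Gr\leftarrow\Gr_P\to\Gr_L$. We have restricted it to the open subset $\fG_L\subset\Gr_L$, whose preimage is $\fG_LU_P(\cK)\cdot\bo=\fG_P\cdot\bo$. Property (S3) is needed only in semisimple rank one.

From Springer theory~\cite{lusztig:green,bm} we quote the following. Let $\mu:G\times^B\fn\to\cN$ and $\tilde\mu:G\times^B\fb\to\fg$ be the usual maps. The deck transformations of $\tilde\mu$ over the regular semisimple set induce a $W$-action on $\tilde\mu_*\uC$, and so on the semisimple perverse sheaf $\cS=\mu_*\uC[2N]$. We put $\Spr(E)=(\cS\otimes E)^W$; as in~\cite{ah}, $\Spr(\epsilon)$ is the skyscraper at $0$. The simple summands of $\cS$ are the sheaves $\Spr(E)$ with $E$ irreducible, and they include $\IC(\overline C)$ for every nilpotent orbit $C$.

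Our last preliminary is a classical kind of Casimir calculation.

\begin{lem}\label{lem:sym}
The linear map $S^2\fg\to\End(\fg)$ given by $uv\mapsto\ad u\ad v+\ad v\ad u$ is injective.
\end{lem}
\begin{proof}
Take an orthonormal basis $(b_i)$ of $\fg$, and identify $M\in\End(\fg)$ with $\sum Mb_i\otimes b_i$. Then $\ad u\ad v$ becomes $-\Omega(u\otimes v)$, where $\Omega=\sum\ad b_i\otimes\ad b_i$. So we must show that $\Omega$ is nonzero on each irreducible constituent of $S^2\fg\subset\fg\otimes\fg$. Such a constituent has highest weight $\nu=\theta+\beta$, with $\beta$ a root or zero, and $2\Omega$ acts on it by
\[
(\nu,\nu+2\rho)-2(\theta,\theta+2\rho)
=2(\theta,\beta)+(\beta,\beta)-(\theta,\theta)-2(\theta-\beta,\rho).
\]
This is positive if $\beta=\theta$, and negative if $(\theta,\beta)\leq0$. Otherwise $2(\theta,\beta)=(\theta,\theta)$, and $\gamma=\theta-\beta=-s_\theta\beta$ is a positive root of the same length as $\beta$. The scalar is then $(\gamma,\gamma)(1-\la\rho,\gammav\ra)$, which vanishes only for simple $\gamma$. But for simple $\gamma$, the weight $2\theta-\gamma$ has multiplicity one in $S^2\fg$ and occurs in the submodule generated by $e_\theta^2$, so it is not the highest weight of a constituent.
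\end{proof}

\section{Reduction to fibre and stalk calculations}
\label{sect:reduce}

We now state the four steps precisely. The first two describe the map $\pi$.

\begin{prop}\label{prop:finite}
The map $\pi:\cM\to\fg$ is finite, with image in $\cN$. Moreover, $\pi^{-1}(0)=\{1\}$ and $\pi^{-1}(\fn)=\cM\cap\fG_U$.
\end{prop}

Since $\cN$ has finitely many $G$-orbits, so does $\cM$. In particular, $\cM_\lambdav$ has a dense open $G$-orbit whenever $\lambdav$ is small.

\begin{prop}\label{prop:fibre}
Each nonempty fibre of $\pi$ is a single $\la\iota\ra$-orbit. If $\lambdav$ is small and $\la\theta,\lambdav\ra\leq2$, then $\iota$ fixes $\cM_\lambdav$ pointwise.
\end{prop}

The other two concern sheaves. For $\cF\in\Perv_G(\cN)$, let
\[
R(\cF)=\text{the image of the restriction map }H^0_{T,c}(\fn,\cF)\to H^0_T(\cF_0).
\]
This is an additive functor of $\cF$.

\begin{prop}\label{prop:stalk}
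Let $V\in\Rep(\Gv)$, $E\in\Rep(W)$ and $\cF\in\Perv_G(\cN)$.
\begin{enumerate}
\item The restriction map $V^\Tv=H^0_{T,c}(\fG_U,\cF_V)\to H^0_T((\cF_V)_1)$ is injective and $W$-equivariant.
\item $R(\Spr(E))$ is a $W$-submodule of $H^0_T(\Spr(E)_0)$ isomorphic to $E\otimes\epsilon$.
\item If $H^i_c(\fn,\cF)=0$ for $i\neq0$, then $\Hom(\cF,\cS)\cong H^0_c(\fn,\cF)^*$.
\end{enumerate}
\end{prop}

Suppose that $V=V_\lambdav$ with $\lambdav=-w_0\lambdav$. The canonical isomorphism $\iota^*\uC\cong\uC$ on $\cM_\lambdav$ extends uniquely to an isomorphism $\iota^*\cF_V\cong\cF_V$. As $\iota$ preserves $\fG_U$, we obtain an involution $\iota_V$ of $H^0_c(\fG_U,\cF_V)=V^\Tv$.

\begin{prop}\label{prop:iota}
Let $V=V_\lambdav$ be small, with $\lambdav=-w_0\lambdav$ and $\la\theta,\lambdav\ra\geq3$. If $G$ is not of type $G_2$, then $\iota_V$ is not the identity.
\end{prop}

Granting these propositions, we prove the theorems.

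\begin{proof}[Proof of Theorem~\ref{thm:mn}]
Combine Propositions~\ref{prop:finite} and~\ref{prop:fibre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
One direction was noted after Proposition~\ref{prop:finite}. For the other we use $SL_2$, as in~\cite{ah}. Suppose that $\lambdav\geq2\thetav$. By~\eqref{eqn:sl2}, $\overline{\cM_\lambdav}$ contains
$g=\varphi_\theta\left[\begin{smallmatrix}1+z^2&z\\z&1\end{smallmatrix}\right]$.
The $G$-invariant function $(x_1,x_1)$ is nonzero at $g$ and zero at $1$. So the irreducible variety $\cM_\lambdav$ has no dense orbit, and hence has infinitely many orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sss}]
The functors are $\C$-linear and $\Rep(\Gv)_\sm$ is semisimple, so it is enough to compare their values on a small irreducible $V=V_\lambdav$. Let $D\subset\cM_\lambdav$ be the dense orbit, and put $C=\pi(D)$. As $\pi$ is finite, it preserves dimensions of orbits, so $D=\overline{\cM_\lambdav}\cap\pi^{-1}(C)$. By Proposition~\ref{prop:fibre}, the covering $D\to C$ has degree $1$ or $2$. Finite direct image commutes with intermediate extension, so accordingly
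\begin{equation}\label{eqn:push}
\pi_*\cF_V\cong\IC(\overline C)\qquad\text{or}\qquad
\pi_*\cF_V\cong\IC(\overline C)\oplus\IC(\overline C,\sigma),
\end{equation}
where $\sigma$ is a nontrivial local system of rank one.

By Proposition~\ref{prop:finite} and base change, $H^\bullet_c(\fn,\pi_*\cF_V)=H^\bullet_c(\fG_U,\cF_V)$. This is concentrated in degree $0$ by (S1), so Proposition~\ref{prop:stalk}(3) shows that
\begin{equation}\label{eqn:crit}
\text{a simple summand $\cF$ of $\pi_*\cF_V$ occurs in $\cS$}\iff H^0_c(\fn,\cF)\neq0.
\end{equation}
Write $\pi_*\cF_V=\Spr(E)\oplus\cF'$, where no simple summand of $\cF'$ occurs in $\cS$. Then $R(\cF')=0$ by~\eqref{eqn:crit}. Base change also gives a $G$-equivariant isomorphism $(\pi_*\cF_V)_0\cong(\cF_V)_1$, and identifies the map defining $R(\pi_*\cF_V)$ with the map in Proposition~\ref{prop:stalk}(1). Parts (1) and (2) of that proposition now give
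\[
V^\Tv\cong R(\pi_*\cF_V)=R(\Spr(E))\cong E\otimes\epsilon
\]
as $W$-modules. Thus $E\cong\Phi(V)$, which proves the assertion made for all types.

It remains to show that $\cF'=0$ outside type $G_2$. Since $\IC(\overline C)$ occurs in $\cS$, we may assume that $D\to C$ has degree $2$. Its nontrivial deck transformation is then $\iota$, so $\lambdav=-w_0\lambdav$ by~\eqref{eqn:iota}, and $\la\theta,\lambdav\ra\geq3$ by Proposition~\ref{prop:fibre}. The isomorphism $\iota^*\cF_V\cong\cF_V$ induces an automorphism of $\pi_*\cF_V$. Restricting to $C$, we see that it is $1$ on $\IC(\overline C)$ and $-1$ on $\IC(\overline C,\sigma)$. Therefore $H^0_c(\fn,\IC(\overline C,\sigma))$ is the $(-1)$-eigenspace of $\iota_V$, which is nonzero by Proposition~\ref{prop:iota}. By~\eqref{eqn:crit}, $\IC(\overline C,\sigma)$ occurs in $\cS$.
\end{proof}

\section{The fibres}
\label{sect:fibres}

In this section we prove Propositions~\ref{prop:finite} and~\ref{prop:fibre}. No sheaves are involved.

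\subsection{Finiteness}
The contracting $\C^\times$-action makes $\C[\cM]$ a nonnegatively graded algebra whose degree $0$ part is $\C$. Finiteness is therefore decided by the fibre over $0$.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $F=\pi^{-1}(0)$, and suppose that $F\neq\{1\}$. Then $\Proj\C[F]$ is a nonempty projective $G$-variety, whose points are the $\C^\times$-orbits in $F\smallsetminus\{1\}$. By Borel's theorem, one of these orbits, say that of $g$, is $B$-stable. Each nonzero $x_k(g)$ then spans a $B$-stable line in $\fg$, and the only such line is $\C e_\theta$. So $g$ takes values in the root subgroup of $\theta$; that is, $g=\exp(p(z)e_\theta)$ for a nonzero polynomial $p$ with $p(0)=0$. Since $x_1(g)=0$, the degree $d$ of $p$ is at least $2$. By~\eqref{eqn:sl2}, $g\in\cM_{d\thetav}$. This is a contradiction, because $d\thetav$ is not small.

Hence $F=\{1\}$, and the coordinates of $\pi$ generate an ideal of finite codimension in $\C[\cM]$. By the graded Nakayama lemma, $\pi$ is finite.

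The image of $\pi$ is thus closed and $G$-stable, so it contains the semisimple part of each of its elements. If $x\in\ft\cap\pi(\cM)$, the connected group $T$ fixes the finite set $\pi^{-1}(x)$ pointwise. That set therefore lies in $\fG_T=\{1\}$, and $x=0$. This proves that $\pi(\cM)\subset\cN$.

Clearly $\pi(\cM\cap\fG_U)\subset\fn$. Conversely, let $\pi(g)\in\fn$, and let $\chi$ be a regular dominant cocharacter. Then $\Ad(\chi(s))\pi(g)$ has a limit as $s\to0$. Since $\pi$ is proper, so does $\chi(s)g\chi(s)^{-1}$. Hence all values of $g$ lie in $B$, and $g\in\fG_B=\fG_U$.
\end{proof}

\subsection{A quadratic identity}
Let $g\in\cM$ and $x=\pi(g)$. Because $\pi^{-1}(x)$ is finite, any connected subgroup of $G\times\C^\times$ that fixes $x$ also fixes $g$. We use this twice.

First, the centralizer $\fg^x$ commutes with every $x_k(g)$. As $x\in\fg^x$, this means that
\begin{equation}\label{eqn:centre}
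x_k(g)\text{ lies in the centre of }\fg^x.
\end{equation}
Second, the Jacobson--Morozov theorem provides a cocharacter $\chi$ of $G$, chosen in terms of $x$ alone, with $\Ad(\chi(s))x=s^2x$. The pairs $(\chi(s),s^{-2})$ fix $x$, so
\begin{equation}\label{eqn:weight}
\Ad(\chi(s))\,x_k(g)=s^{2k}x_k(g).
\end{equation}

Put $X_k=\ad x_k(g)$, and define $A_k=A_k(g)\in\End(\fg)$ by
\[
\Ad(g^{-1})=\exp(-X_1z-X_2z^2-\cdots)=1+A_1z+A_2z^2+\cdots.
\]
All these operators commute, by~\eqref{eqn:centre}, and
\begin{equation}\label{eqn:A}
A_1=-X_1,\qquad A_2=-X_2+\tfrac12X_1^2,\qquad A_3=-X_3+X_1X_2-\tfrac16X_1^3.
\end{equation}

\begin{lem}\label{lem:quad}
For all $g\in\cM$ and $k\geq1$, we have $A_1A_{k+1}=A_2A_k$.
\end{lem}
\begin{proof}
The condition is closed, so we may take $g$ in the dense $G$-orbit of some $\cM_\lambdav$. Then $G\cdot g\bo$ is open in $G(\cO)\cdot g\bo$. Comparing tangent spaces, we get
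\[
\fg(\cO)=\fg+\bigl(\fg(\cO)\cap\Ad(g)\fg(\cO)\bigr).
\]
So for each $v\in\fg$ there is $u\in\fg$ with $\Ad(g^{-1})(tv-u)\in\fg(\cO)$. Taking the coefficient of $z^k=t^{-k}$ gives $A_{k+1}v=A_ku$ for all $k\geq1$. Hence
\[
A_1A_{k+1}v=A_1A_ku=A_kA_1u=A_kA_2v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fibre}]
The fibres are $\iota$-stable by~\eqref{eqn:iota}, and $\pi^{-1}(0)=\{1\}$. So let $g,g'\in\pi^{-1}(x)$ with $x\neq0$, and mark with a prime the quantities attached to $g'$. By~\eqref{eqn:centre}, all the $x_k$ and $x_k'$ commute with one another. By Lemma~\ref{lem:sym}, a homogeneous quadratic relation among their adjoint operators therefore also holds in $S^2\fg$.

We first claim that
\begin{equation}\label{eqn:det}
x_2=x_2'\quad\Longrightarrow\quad g=g'.
\end{equation}
Suppose that $x_i=x_i'$ for all $i\leq k$, where $k\geq2$. Then $A_i=A_i'$ for $i\leq k$, and $A_{k+1}-A'_{k+1}=X'_{k+1}-X_{k+1}$. Lemma~\ref{lem:quad} gives $X_1(X_{k+1}-X'_{k+1})=0$. So $x\,(x_{k+1}-x'_{k+1})=0$ in $S^2\fg$, and $x_{k+1}=x'_{k+1}$. The claim follows by induction.

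Next, by~\eqref{eqn:A}, the identity $A_1A_3=A_2^2$ reads
\[
X_2^2=X_1X_3-\tfrac1{12}X_1^4.
\]
Subtract the same identity for $g'$. The quartic term cancels, and we obtain
\[
(x_2-x_2')(x_2+x_2')=x\,(x_3-x_3')\qquad\text{in }S^2\fg.
\]
Since $x$ is prime in the polynomial ring $S\fg$, one of $x_2\pm x_2'$ is a scalar multiple of $x$. By~\eqref{eqn:weight}, that element has weight $4$ for $\chi$, whereas $x$ has weight $2$. So it is zero, and $x_2'=\pm x_2$. Now \eqref{eqn:iota} and~\eqref{eqn:det} show that $g'$ is $g$ or $\iota(g)$.

Finally, suppose that $g\in\cM_\lambdav$ with $\la\theta,\lambdav\ra\leq2$. Then $\Ad(t^{\pm\lambdav})$ has a pole of order at most $2$ at $t=0$, and hence so do $\Ad(g^{-1})$ and $\Ad(\iota(g)^{-1})$. Thus
\[
0=A_3(g)-A_3(\iota(g))=2X_1X_2.
\]
It follows that $x\,x_2=0$ in $S^2\fg$. So $x_2=0$, and $\iota(g)=g$ by~\eqref{eqn:det}.
\end{proof}

\section{The stalks}
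\label{sect:stalks}

In this section we prove Propositions~\ref{prop:stalk} and~\ref{prop:iota}.

\subsection{The affine Grassmannian}
The map in Proposition~\ref{prop:stalk}(1) is defined without any choice of Levi subgroup, so its equivariance can be tested on one simple reflection at a time.

\begin{proof}[Proof of Proposition~\ref{prop:stalk}(1)]
The only $T$-fixed point of $\fG_U$ is $1$, so injectivity follows from (S1) and~\eqref{eqn:loc}. Let $\alpha$ be a simple root, and $P=LU_P$ the corresponding parabolic subgroup of semisimple rank one. Our map factors as
\[
H^0_{T,c}(\fG_U,\cF_V)\to H^0_{T,c}(\fG_{U_P},\cF_V)\to H^0_T((\cF_V)_1).
\]
Since $\fG_{U_P}$ is $L$-stable, $s_\alpha$ acts on the middle term, and the second arrow commutes with $s_\alpha$. We have $\fG_U=q^{-1}(\fG_{U\cap L})$ and $\fG_{U_P}=q^{-1}(1)$. So by (S2) and base change, the first arrow is the map of the proposition for the group $L$ and the representation $V^{Z(\Lv)}$ of $\Lv/Z(\Lv)\cong PGL_2$.

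It is therefore enough to treat $L$ and the irreducible representation $S^{2m}\C^2$ of $PGL_2$, on whose zero weight space $s_\alpha$ acts by $(-1)^m$. All weight multiplicities are $1$, so by (S3) the Satake sheaf is $\uC[2m]$ on its support. By~\eqref{eqn:sl2}, this support meets $\fG_{U\cap L}$ in
\[
\{\exp(p(z)e_\alpha)\mid p(0)=0,\ \deg p\leq m\}\cong\C^m,
\]
where $T$ acts through $\alpha$. Our map is thus $H^{2m}_{T,c}(\C^m)\to H^{2m}_T(\mathrm{pt})$. Its image is spanned by the Euler class $\pm\alpha^m$, on which $s_\alpha$ also acts by $(-1)^m$.
\end{proof}

\subsection{The nilpotent cone}
We regard $G\times^B\fn$ and $G\times^B\fb$ as subvarieties of $\fg\times G/B$. Let $\Delta\in\C[\ft]$ be the product of the positive roots.

\begin{proof}[Proof of Proposition~\ref{prop:stalk}(2)]
Restriction to the points $wB$ embeds $H^0_T(\cS_0)=H_T^{2N}(G/B)$ in the space of functions $c$ from $W$ to the homogeneous polynomials of degree $N$ on $\ft$. The action of $u\in W$ coming from $N_G(T)$ is
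\[
(u\cdot c)(w)=u\bigl(c(u^{-1}w)\bigr).
\]
The Springer action is by right translation of the argument. To see this, note that $H^\bullet_T(G/B)=H^\bullet_T(\fg,\tilde\mu_*\uC)$, and that our embedding is restriction to the stalk at a regular element $\xi\in\ft$. The fibre $\tilde\mu^{-1}(\xi)$ consists of the points $(\xi,wB)$, which the deck transformations permute by right translation.

We claim that $R(\cS)$ is the space of all functions $W\to\C\Delta$. Since $W$ acts on $\Delta$ by $\epsilon$, this will give $R(\Spr(E))=(R(\cS)\otimes E)^W\cong E\otimes\epsilon$, as required.

Let $Z=\mu^{-1}(\fn)$. Over the Bruhat cell $BwB/B$, it is a vector bundle with fibre $\fn\cap\Ad(w)\fn$. So $Z$ is paved by $|W|$ affine spaces of dimension $N$, and $H^\bullet_c(\fn,\cS)$ is concentrated in degree $0$, where it has dimension $|W|$. The $T$-fixed points of $Z$ are the $(0,wB)$, so \eqref{eqn:loc} gives $\dim R(\cS)=|W|$. As $\Delta$ has degree $N$, it now suffices to show that $c(w)$ is divisible by each positive root $\alpha$, for all $c\in H^{2N}_{T,c}(Z)$ and $w\in W$.

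Let $w'$ be the element of $\{w,s_\alpha w\}$ with $(w')^{-1}\alpha>0$. Let $Y\subset Z$ be the union of the line $\C e_\alpha\times\{w'B\}$ and the $T$-stable projective line joining $(0,wB)$ to $(0,s_\alpha wB)$. Then $Y$ is closed, connected and noncompact, so $H^0_c(Y)=0$. The torus $T'=(\ker\alpha)^\circ$ acts trivially on $Y$. Hence the restriction map from $H^\bullet_{T',c}(Y)=H^\bullet_{T'}(\mathrm{pt})\otimes H^\bullet_c(Y)$ to the point $(0,wB)$ is zero. This says that $c(w)$ vanishes on the hyperplane $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stalk}(3)]
This is the usual adjunction between restriction and induction. The variety $G\times^B\fn$ is smooth of dimension $2N$, so Verdier duality gives
\[
\Hom(\cF,\cS)=\Hom(\mu^*\cF,\uC[2N])\cong H^{2N}_c(G\times^B\fn,\mu^*\cF)^*.
\]
Let $f:G\times^B\fn\to G/B$ be the projection. By hypothesis, $f_!\mu^*\cF$ is a sheaf in degree $0$ with stalk $H^0_c(\fn,\cF)$. It is $G$-equivariant, and hence constant. The result follows because $H^{2N}(G/B)=\C$.
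\end{proof}

\subsection{The involution}
To prove Proposition~\ref{prop:iota}, we find a Levi subgroup over which $V$ has a constituent that is not self-dual. Recall that if $\muv$ is a weight of $V$ and $\gammav$ is a coroot with $(\muv,\gammav)>0$, then $\muv-\gammav$ is also a weight of $V$.

\begin{lem}\label{lem:A2}
If $\lambdav$ is small and $\la\theta,\lambdav\ra\geq3$, then $V_\lambdav$ has a weight $\thetav+\gammav$, where $\gammav$ is a coroot of the same length as $\thetav$, making an angle of $\pi/3$ with it.
\end{lem}
\begin{proof}
Write $\lambdav-\thetav=\gammav_1+\cdots+\gammav_k$ as a sum of as few coroots as possible. Two coroots at an obtuse angle add up to a coroot or to zero, so $(\gammav_i,\gammav_l)\geq0$ for all $i,l$. Since $\la\theta,\lambdav-\thetav\ra>0$, we may assume that $(\thetav,\gammav_1)>0$. Then no $\gammav_i$ equals $-\thetav$. As $\theta$ is a long root, it follows that $\la\gamma_i,\thetav\ra\geq-1$, and so
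\[
\la\gamma_i,\thetav+\gammav_1+\cdots+\gammav_i\ra\geq-1+2>0.
\]
Subtracting $\gammav_k,\ldots,\gammav_2$ from $\lambdav$ in turn, we find that $\muv=\thetav+\gammav_1$ is a weight.

By smallness $\gammav_1\neq\thetav$, so $\gammav_1-\thetav$ is a coroot. If $\gammav_1$ were longer than $\thetav$, we would have $(\muv,\gammav_1-\thetav)>0$, and $2\thetav$ would be a weight. So $\gammav_1$ and $\thetav$ are distinct short coroots at an acute angle, which must be $\pi/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iota}]
Take $\gammav$ as in Lemma~\ref{lem:A2}. The coroots in the plane spanned by $\thetav$ and $\gammav$ form a system of type $A_2$ or $G_2$. The second case involves the length ratio $\sqrt3$, so it arises only when $G$ is of type $G_2$. We therefore have a system of type $A_2$. Being the set of all coroots in a subspace, it is $W$-conjugate to the coroot system of a standard Levi subgroup $L$. Labelling the simple coroots $\alphav,\betav$ of $L$ suitably, we conclude that $2\alphav+\betav$ is a weight of $V$.

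This weight occurs in an irreducible $\Lv$-constituent $M$ of $V^{Z(\Lv)}$, with highest weight $a\alphav+b\betav$, say, where $a\geq2$ and $b\geq1$. If $b\geq2$, then $2(\alphav+\betav)$ is a weight of $M$, contrary to smallness. So $b=1$, and dominance forces $a=2$. Thus $M$ is the representation $S^3\C^3$ of $PGL_3$ or its dual. In particular, $M\not\cong M^*$ and $M^\Tv\neq0$.

Let $P=LB$. The involution $\iota$ preserves $\fG_P$ and $\fG_L$, and it commutes with the homomorphism $q$. Put $\cF=q_!(\cF_V|_{\fG_P})$. The isomorphism $\iota^*\cF_V\cong\cF_V$ then induces an isomorphism $\iota^*\cF\cong\cF$, whose effect on $H^0_c(\fG_{U\cap L},\cF)=V^\Tv$ is $\iota_V$. By (S2), $\cF$ is a semisimple perverse sheaf whose isotypic components correspond to those of $V^{Z(\Lv)}$. By~\eqref{eqn:iota} for $L$, the isomorphism $\iota^*\cF\cong\cF$ must interchange the components of types $M$ and $M^*$. Hence $\iota_V$ interchanges the zero weight spaces of the $M$-isotypic and $M^*$-isotypic parts of $V$. These spaces are nonzero and meet trivially, so $\iota_V\neq1$.
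\end{proof}

\begin{rmk}
The first paragraph of this proof is the only place where the type of $G$ matters. In type $G_2$, a summand really is discarded; see \cite[Remark 5.11]{ah}.
\end{rmk}

\section{Consequences}
\label{sect:conseq}

The argument also tells us which of the two alternatives in~\eqref{eqn:push} holds. The resulting criterion can be read off from Reeder's calculations~\cite{reeder1,reeder3}, but here it is obtained without them.

\begin{cor}
Suppose that $G$ is not of type $G_2$, and let $\lambdav$ be small. If $\lambdav=-w_0\lambdav$ and $\la\theta,\lambdav\ra\geq3$, then $V_\lambdav^\Tv$ is the sum of two nonisomorphic irreducible $W$-modules. Otherwise it is irreducible.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:sss} and~\eqref{eqn:push}, $V_\lambdav^\Tv$ is multiplicity-free, and its length is the degree of $D\to C$. We saw in the proof of that theorem that degree $2$ implies the two stated conditions. Conversely, if they hold, then $\iota$ preserves $D$. By Proposition~\ref{prop:iota}, it is not the identity on $\overline D$, so the degree is $2$.
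\end{proof}

\begin{thebibliography}{GKM}

\bibitem[AH]{ah}
P.~N. Achar and A.~Henderson, \emph{Geometric Satake, Springer correspondence, and small representations}, Selecta Math. (N.S.) \textbf{19} (2013), 949--986; arXiv:1108.4999.

\bibitem[AHR]{ahr}
P.~N. Achar, A.~Henderson, and S.~Riche, \emph{Geometric Satake, Springer correspondence, and small representations II}, Represent. Theory \textbf{19} (2015), 94--166; arXiv:1205.5089.

\bibitem[BKK]{bkk}
P.~Baumann, J.~Kamnitzer, and A.~Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math. \textbf{227} (2021), 1--101; arXiv:1905.08460.

\bibitem[BR]{br}
P.~Baumann and S.~Riche, \emph{Notes on the geometric Satake equivalence}, in: Relative aspects in representation theory, Langlands functoriality and automorphic forms, Lecture Notes in Math. \textbf{2221}, Springer, 2018, 1--134.

\bibitem[BD]{bd}
A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

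\bibitem[BM]{bm}
W.~Borho and R.~MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 707--710.

\bibitem[BF]{bf}
A.~Braverman and M.~Finkelberg, \emph{Dynamical Weyl groups and equivariant cohomology of transversal slices on affine Grassmannians}, Math. Res. Lett. \textbf{18} (2011), 505--512.

\bibitem[GR]{gr}
V.~Ginzburg and S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu \textbf{14} (2015), 493--575; arXiv:1306.6754.

\bibitem[GKM]{gkm}
M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem[H]{hotta}
R.~Hotta, \emph{On Joseph's construction of Weyl group representations}, T\^ohoku Math. J. \textbf{36} (1984), 49--74.

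\bibitem[J]{joseph}
A.~Joseph, \emph{On the variety of a highest weight module}, J. Algebra \textbf{88} (1984), 238--278.

\bibitem[L1]{lusztig:green}
G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. \textbf{42} (1981), 169--178.

\bibitem[L2]{lusztig:scf}
G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983), 208--229.

\bibitem[MV]{mv}
I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. (2) \textbf{166} (2007), 95--143.

\bibitem[M]{muthiah}
D.~Muthiah, \emph{Weyl group action on weight zero Mirkovi\'c--Vilonen basis and equivariant multiplicities}, arXiv:1811.04524.

\bibitem[R1]{reeder1}
M.~Reeder, \emph{Zero weight spaces and the Springer correspondence}, Indag. Math. (N.S.) \textbf{9} (1998), 431--441.

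\bibitem[R2]{reeder3}
M.~Reeder, \emph{Small representations and minuscule Richardson orbits}, Int. Math. Res. Not. (2002), 257--275.

\end{thebibliography}

\end{document}
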